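\documentclass[leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{{\rm\,d}}
\DeclareMathOperator*{\esup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A short proof of forced rapid dissipation\\ for Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandolese and Okabe proved that a small Navier--Stokes flow in $\R^n$ can be made rapidly dissipative by a force of prescribed, compactly supported profile, depending on one constant matrix. We give a short proof of their theorem in its full generality. The force and the flow come from a single contraction, and the decay in all the $L^q$-norms from a single inequality. We also find that one of the two smallness assumptions is superfluous when the profile is nonnegative.
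\end{abstract}

\noindent\textbf{Key words:} Navier--Stokes equations, Energy decay, Control force.\\
\textbf{MSC(2020):} 35Q30; 76D05

\section{Introduction}

A viscous incompressible fluid filling $\R^n$, $n\ge2$, and driven by a force in divergence form obeys the system
\begin{equation*}\tag{NS}
\left\{
\begin{aligned}
&\partial_t u-\Delta u+\nabla\cdot(u\otimes u)+\nabla\pi=\nabla\cdot f
&&\text{in }\R^n\times(0,\infty),\\
&\nabla\cdot u=0 &&\text{in }\R^n\times(0,\infty),\\
&u(\cdot,0)=a &&\text{in }\R^n,
\end{aligned}\right.
\end{equation*}
with velocity $u$, pressure $\pi$ and forcing matrix $f$.

When $f=0$ and $a$ is well localized, the energy $\|u(t)\|_2^2$ is $\mathcal O(t^{-(n+2)/2})$, by Wiegner's theorem~\cite{Wie}. A flow is called \emph{rapidly dissipative} if
\[
\|u(t)\|_2^2=o\bigl(t^{-(n+2)/2}\bigr)\qquad\text{as }t\to+\infty.
\]
This behavior is exceptional. The asymptotic profiles of \cite{Car,FM} contain the energy matrix $\int_0^\infty\!\int_{\R^n}u\otimes u$, and Miyakawa and Schonbek~\cite{MS} showed that its contribution disappears only when it is a multiple of the identity. Symmetries of the data can enforce this condition~\cite{Bra}.

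For data without symmetry, Brandolese and Okabe~\cite{BO21} cancelled the contribution of the energy matrix by a force with compact support in space-time. Their subsequent paper~\cite{BO25} weakens the assumptions on $a$ and bounds the force in terms of $\|a\|_{\dot H^{-1}}$. In both works $f$ is the limit of a sequence of forces, each computed from the solution driven by the preceding one. More recently, Brandolese and Pageard~\cite{BP} built the control into the bilinear term of the equation, by subtracting from $u\otimes u$, at each time, its spatial moments multiplied by fixed profiles. They reach arbitrary algebraic decay rates in space and time. Their data are small in weighted norms, however, and their force has time-dependent coefficients and need not vanish after a finite time. So their result does not contain that of~\cite{BO25}.

Here we reprove the main theorem of~\cite{BO25}. We borrow from~\cite{BP} the idea of modifying the bilinear term, and apply it to the integral over space \emph{and} time: we solve (NS) directly with
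\begin{equation}\label{eq:choice}
f(x,t)=\chi(x,t)\int_0^\infty\!\!\!\int_{\R^n}(u\otimes u)(y,s)\dd y\dd s,
\end{equation}
where $\chi$ is the prescribed profile, of integral one. Two observations make this work under the scale-invariant assumptions of~\cite{BO25}. First, the space-time $L^2$-norm of the Duhamel term is controlled by the $L^1$-norm and a critical norm of $f-u\otimes u$. Second, the sharp decay can be read off the equation, with no preliminary decay estimate beyond Kato's. As a result we need no sequence of forces, no Lorentz spaces, no auxiliary scales of time-weighted spaces, and no appeal to an asymptotic profile theorem or to the Miyakawa--Schonbek criterion.

\section{Statement of the main result}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $L^p_{x,t}$ for $L^p(\R^n\times\R^+)$. Vectors and matrices carry the Euclidean norm, so that $|u\otimes v|=|u|\,|v|$. By $L^\infty_c$ we mean the bounded measurable functions on $\R^n\times\R^+$ that vanish outside a bounded set. Kato's spaces $X_p$ and $Y_p$, for velocities and for forces, are defined by the norms
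\[
\|u\|_{X_p}=\esup_{t>0}\,t^{\frac12-\frac n{2p}}\|u(t)\|_p,
\qquad
\|f\|_{Y_p}=\esup_{t>0}\,t^{1-\frac n{2p}}\|f(t)\|_p .
\]
We set $\|a\|_{\dot H^{-1}}=\bigl\||\xi|^{-1}\widehat a\bigr\|_2$, with the unitary Fourier transform. If $(\Delta_j)_{j\in\Z}$ are the Littlewood--Paley blocks, then $\|a\|_{\dot B^s_{p,\infty}}=\sup_j2^{js}\|\Delta_ja\|_p$, and $\dot B^s_{p,c_0}$ consists of the $a\in\dot B^s_{p,\infty}$ for which $2^{js}\|\Delta_ja\|_p\to0$ as $j\to-\infty$.

As in~\cite{BO25}, a solution of (NS) is a solution of the integral equation
\begin{equation}\label{eq:mild}
u(t)=e^{t\Delta}a+\Phi(f-u\otimes u)(t),
\qquad
\Phi(W)(t)=\int_0^te^{(t-s)\Delta}\PP\nabla\cdot W(s)\dd s,
\end{equation}
where $\PP$ is the Leray projector.

\begin{theorem}\label{th:main}
Let $2\le n<r<\infty$ and $m=\frac{2n+4}{n+4}$. There is $\eta_0=\eta_0(n,r)>0$ with the following property. Let $a\in\dot B^{-1+n/r}_{r,\infty}(\R^n)\cap\dot H^{-1}(\R^n)$ be divergence-free, and let $\chi\in L^\infty_c$ be a real function with $\int_0^\infty\!\int_{\R^n}\chi=1$. Suppose that
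\begin{equation}\label{eq:small1}
\|a\|_{\dot B^{-1+n/r}_{r,\infty}}+\|a\|_{\dot H^{-1}}^2\|\chi\|_{Y_r}<\eta_0,
\end{equation}
and that
\begin{equation}\label{eq:small2}
\|a\|_{\dot H^{-1}}\|\chi\|_{L^m_{x,t}}<\eta_0
\qquad\text{or}\qquad
\|a\|_{\dot H^{-1}}^2\|\chi\|_{L^1_{x,t}}\|\chi\|_{Y_r}<\eta_0 .
\end{equation}
Then there is a constant real symmetric matrix $\sigma$, with $|\sigma_{k\ell}|\le1$, such that {\rm(NS)} with $f=\sigma\|a\|_{\dot H^{-1}}^2\chi$ has a global solution $u\in X_r\cap L^2_{x,t}$ satisfying
\begin{equation}\label{eq:decay}
\lim_{t\to+\infty}t^{\frac12+\frac n2(1-\frac1q)}\|u(t)-e^{t\Delta}a\|_q=0
\qquad\text{for all }1\le q\le\infty .
\end{equation}
This solution is rapidly dissipative if and only if $a\in\dot B^{-(n+2)/2}_{2,c_0}(\R^n)$.
\end{theorem}

With the first alternative in~\eqref{eq:small2}, this is \cite[Theorem~2.1]{BO25}. The second alternative is a by-product of our proof. It follows from~\eqref{eq:small1} when $\chi\ge0$, because then $\|\chi\|_{L^1_{x,t}}=1$. It also removes the last of the three size conditions of \cite[Corollary~2.2]{BO25}:

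\begin{corollary}\label{cor}
Let $n$, $r$ and $a$ be as above and let $\chi(x,t)=R^nR'\phi(Rx)\psi(R't)$, where $R,R'>0$ and $\phi$, $\psi$ are bounded functions of integral one, supported in $[0,1]^n$ and $[0,1]$ respectively. The conclusions of Theorem~\ref{th:main} hold whenever
\[
\|a\|_{\dot B^{-1+n/r}_{r,\infty}}+\|a\|_{\dot H^{-1}}^2R^{n(1-\frac1r)}(R')^{\frac n{2r}}
\]
is less than a positive constant depending only on $n$, $r$, $\phi$ and $\psi$.
\end{corollary}

\paragraph{Overview of the proof.}
Section~\ref{sec:lin} contains three bounds on the linear operator~$\Phi$. In Section~\ref{sec:decay} we derive~\eqref{eq:decay} for small solutions such that $f-u\otimes u$ has integral zero. Section~\ref{sec:heat} treats the heat flow, for the last assertion of the theorem. In Section~\ref{sec:end} we construct a solution obeying~\eqref{eq:choice}, for which the integral vanishes automatically. No result of \cite{BO21,BO25,BP} is used.

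\medskip
In what follows, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $n$ and~$r$. We abbreviate
\[
\gamma=\frac n{2r}\in\Bigl(0,\frac12\Bigr),\qquad
h(t)=e^{t\Delta}a,\qquad
\langle W\rangle=\int_0^\infty\!\!\!\int_{\R^n}W(y,s)\dd y\dd s .
\]

\section{Estimating the Duhamel term}\label{sec:lin}

We rely on three classical facts.

The first concerns the kernel $F(\cdot,t)$ of $e^{t\Delta}\PP\nabla\cdot$. It is smooth and satisfies
\begin{equation}\label{eq:F}
F(x,t)=t^{-\frac{n+1}2}F(x/\sqrt t,1),\qquad |F(x,1)|\lesssim(1+|x|)^{-n-1};
\end{equation}
see \cite[Proposition~11.1]{Lem}. Hence, by Young's inequality,
\begin{equation}\label{eq:young}
\|F(t)*g\|_q\lesssim t^{-\frac12-\frac n2(\frac1p-\frac1q)}\|g\|_p,
\qquad 1\le p\le q\le\infty .
\end{equation}

The second is the bound $\|h\|_{X_r}\lesssim\|a\|_{\dot B^{-1+n/r}_{r,\infty}}$, see \cite[Theorem~2.34]{BCD}. Combining it with $\|h(t)\|_\infty\lesssim t^{-\gamma}\|h(t/2)\|_r$, and computing the $L^2_{x,t}$-norm by Plancherel's theorem, we have
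\begin{equation}\label{eq:heat}
\|h\|_{X_r}+\|h\|_{X_\infty}\lesssim\|a\|_{\dot B^{-1+n/r}_{r,\infty}},
\qquad
\|h\|_{L^2_{x,t}}^2=\tfrac12\|a\|_{\dot H^{-1}}^2 .
\end{equation}

The third is the Hardy--Littlewood--Sobolev inequality \cite[Chap.~V, Theorem~1]{Ste}: if $1<p<2$ and $\kappa=\frac1p-\frac12$, then convolution with $|t|^{\kappa-1}$ is bounded from $L^p(\R)$ to $L^2(\R)$.

Of the estimates below, i) goes back to Kato's method~\cite{Kat}, and iii) is observed in \cite[Remark~3.1]{BO25}. For ii) we expand the square and pair $L^\infty$ with $L^1$, a device used by Koch and Tataru~\cite{KT} in their bilinear estimate.

\begin{lemma}\label{lem:Phi}
For $W\in Y_r$ we have:
\begin{itemize}
\item[i)] $\|\Phi(W)(t)\|_p\lesssim t^{-\frac12+\frac n{2p}}\|W\|_{Y_r}$ for every $t>0$ and $r\le p\le\infty$;
\item[ii)] $\|\Phi(W)\|_{L^2_{x,t}}^2\lesssim\|W\|_{Y_r}\|W\|_{L^1_{x,t}}$;
\item[iii)] $\|\Phi(W)\|_{L^2_{x,t}}\lesssim\|W\|_{L^m_{x,t}}$.
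\end{itemize}
\end{lemma}

\begin{proof}
i) By~\eqref{eq:young},
\[
\|\Phi(W)(t)\|_p\lesssim\|W\|_{Y_r}\int_0^t(t-s)^{-\frac12-\gamma+\frac n{2p}}s^{\gamma-1}\dd s
\lesssim t^{-\frac12+\frac n{2p}}\|W\|_{Y_r},
\]
the integral being convergent because $0<\gamma<\frac12$.

ii) Write $|\Phi(W)(t)|^2$ as a double integral over two times, and use symmetry to order them. We measure the earlier factor in $L^\infty$ and the later one in $L^1$:
\[
\begin{split}
\|\Phi(W)(t)\|_2^2
&\le2\int_0^t\!\!\int_0^s\|F(t-\tau)*W(\tau)\|_\infty\,\|F(t-s)*W(s)\|_1\dd\tau\dd s\\
&\lesssim\|W\|_{Y_r}\int_0^t\!\!\int_0^s(t-\tau)^{-\frac12-\gamma}\,\tau^{\gamma-1}\,(t-s)^{-\frac12}\,\|W(s)\|_1\dd\tau\dd s .
\end{split}
\]
Now integrate over $t>0$. The claim follows from Tonelli's theorem, since
\[
\int_s^\infty(t-\tau)^{-\frac12-\gamma}(t-s)^{-\frac12}\dd t\lesssim(s-\tau)^{-\gamma},
\qquad
\int_0^s(s-\tau)^{-\gamma}\tau^{\gamma-1}\dd\tau\lesssim1 .
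\]

iii) Here $1<m<2$ and $\kappa:=\frac1m-\frac12=\frac1{n+2}$. As $\frac12+\frac n2\kappa=1-\kappa$, estimate~\eqref{eq:young} gives
$\|\Phi(W)(t)\|_2\lesssim\int_0^t(t-s)^{\kappa-1}\|W(s)\|_m\dd s$, and the Hardy--Littlewood--Sobolev inequality applies.
\end{proof}

By i), when $f-u\otimes u\in Y_r$, the right-hand side of~\eqref{eq:mild} defines $u(t)$ for every $t>0$. We always use this representative of $u$.

\section{Decay of flows whose stress has integral zero}\label{sec:decay}

The dominated convergence argument in the next proof is the one behind the profiles of \cite{Car,FM} and \cite[Theorem~4.1]{BO25}. We need it only for $s<t/2$. The rest of the Duhamel integral is absorbed, as in the $L^2$-estimates of~\cite{BO21}. By performing this absorption on $u-h$, at the final rate, we avoid any intermediate decay estimate.

\begin{proposition}\label{prop:decay}
There is $\eta_1=\eta_1(n,r)>0$ with the following property. Let $u$ solve~\eqref{eq:mild} with $a\in\dot H^{-1}(\R^n)$ and $f\in L^\infty_c$. If $W=f-u\otimes u$ satisfies
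\[
W\in L^1_{x,t},\qquad\langle W\rangle=0,\qquad\|W\|_{Y_r}\le\eta_1,
\]
then~\eqref{eq:decay} holds.
\end{proposition}

\begin{proof}
Let $w=u-h=\Phi(W)$ and, for $1\le q\le\infty$, put
\[
\beta_q=\tfrac12+\tfrac n2\bigl(1-\tfrac1q\bigr),\qquad
\rho_q(t)=t^{\beta_q}\|w(t)\|_q\in[0,\infty].
\]
We must show that $\rho_q(t)\to0$ as $t\to+\infty$. Call a function on $(0,\infty)$ \emph{negligible} if it is bounded and tends to $0$ at $+\infty$.

\medskip\noindent\emph{First step: an inequality for $\rho_q$.}
Since $\langle W\rangle=0$, we have $w=w_1+w_2$, where
\[
\begin{split}
w_1(x,t)&=\int_0^\infty\!\!\!\int_{\R^n}\bigl[\mathbf 1_{\{s<t/2\}}F(x-y,t-s)-F(x,t)\bigr]W(y,s)\dd y\dd s,\\
w_2(t)&=\int_{t/2}^tF(t-s)*W(s)\dd s .
\end{split}
\]
Minkowski's inequality and the scaling of $F$ give
\[
t^{\beta_q}\|w_1(t)\|_q\le\int_0^\infty\!\!\!\int_{\R^n}
\Bigl\|\mathbf 1_{\{s<t/2\}}F\bigl(\cdot-\tfrac y{\sqrt t},1-\tfrac st\bigr)-F(\cdot,1)\Bigr\|_q|W(y,s)|\dd y\dd s .
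\]
By~\eqref{eq:F} and the continuity of $F$, the norm in the integrand is uniformly bounded and, for fixed $(y,s)$, tends to $0$ as $t\to+\infty$; this includes $q=\infty$. By dominated convergence, $t^{\beta_q}\|w_1(t)\|_q$ is negligible.

For $w_2$ we use~\eqref{eq:young} with $p=q$, together with $|W|\le|f|+2|h|^2+2|w|^2$:
\[
t^{\beta_q}\|w_2(t)\|_q\lesssim\esup_{t/2\le s\le t}s^{\beta_q+\frac12}
\bigl(\|f(s)\|_q+\|h(s)\|_{2q}^2+\|w(s)\|_{2q}^2\bigr).
\]
The contribution of $f$ is negligible because $f\in L^\infty_c$. So is that of $h$. Indeed $h\in L^2_{x,t}$, and the $L^2$--$L^{2q}$ estimate for the heat semigroup and the monotonicity of $\|h(\cdot)\|_2$ yield
\[
s^{\beta_q+\frac12}\|h(s)\|_{2q}^2\lesssim s\|h(s/2)\|_2^2\le4\int_{s/4}^{s/2}\|h(\tau)\|_2^2\dd\tau .
\]
We have thus found negligible functions $\varepsilon_q$ and a constant $C=C(n,r)$ such that
\begin{equation}\label{eq:key}
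\rho_q(t)\le\varepsilon_q(t)+C\sup_{t/2\le s\le t}s^{\beta_q+\frac12}\|w(s)\|_{2q}^2,
\qquad t>0,\quad 1\le q\le\infty .
\end{equation}

\medskip\noindent\emph{Second step: $q\ge r$.}
By Lemma~\ref{lem:Phi}~i),
\[
\|w(s)\|_{2q}^2\le\|w(s)\|_\infty\|w(s)\|_q\lesssim\eta_1s^{-\frac12}\|w(s)\|_q .
\]
For a suitable $\eta_1=\eta_1(n,r)$, inequality~\eqref{eq:key} therefore becomes
\[
\rho_q(t)\le\varepsilon_q(t)+\tfrac12\sup_{t/2\le s\le t}\rho_q(s).
\]
The same lemma gives $\rho_q(t)\lesssim\eta_1t^{n/2}$, so $\rho_q$ is bounded on each interval $(0,T]$. Taking the supremum over $(0,T]$, we find $\rho_q\le2\sup\varepsilon_q$ on this interval, for every $T$. Thus $L=\limsup_{t\to+\infty}\rho_q(t)$ is finite. The inequality then gives $L\le L/2$, so $L=0$.

\medskip\noindent\emph{Third step: $q<r$.}
Since $2\beta_{2q}=\beta_q+\frac12+\frac n2$, the quantity under the supremum in~\eqref{eq:key} equals $s^{-n/2}\rho_{2q}(s)^2$. Hence $\rho_{2q}\to0$ implies $\rho_q\to0$. Finitely many doublings bring any $q\ge1$ into the range of the second step.
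\end{proof}

\section{Fast decay of the heat flow}\label{sec:heat}

The following is essentially the $L^2$ case of \cite[Lemma~5.1]{BO25}. In this case Plancherel's theorem gives a direct proof.

\begin{lemma}\label{lem:besov}
Let $a\in\dot H^{-1}(\R^n)$ and $\nu=(n+2)/2$. Then $t^\nu\|h(t)\|_2^2\to0$ as $t\to+\infty$ if and only if $a\in\dot B^{-\nu}_{2,c_0}(\R^n)$.
\end{lemma}

\begin{proof}
Let $b_j=2^{-j\nu}\|\Delta_ja\|_2$. As $b_j\lesssim2^{j(1-\nu)}\|a\|_{\dot H^{-1}}$ and $\nu>1$, we have $a\in\dot B^{-\nu}_{2,c_0}$ exactly when $b_j\to0$ as $j\to-\infty$, and in that case $(b_j)_{j\in\Z}$ is bounded. The spectrum of $\Delta_ja$ lies in an annulus $|\xi|\approx2^j$. So, for $t_k=4^{-k}$ and some $c>0$, Plancherel's theorem gives
\[
b_k^2\lesssim t_k^\nu\|h(t_k)\|_2^2\lesssim\sum_{i\in\Z}4^{i\nu}e^{-c4^i}\,b_{k+i}^2 .
\]
Let $k\to-\infty$. The first inequality proves the ``only if'' part. The weights $4^{i\nu}e^{-c4^i}$ are summable, so the second inequality and dominated convergence prove the converse along the sequence $(t_k)$. This suffices, because $\|h(t)\|_2$ is nonincreasing.
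\end{proof}

\section{Constructing the force and concluding the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $a=0$, take $\sigma=0$ and $u=0$. Otherwise let $\alpha=\|a\|_{\dot H^{-1}}>0$. We take $\eta_0=\delta^2$, where $\delta\in(0,1)$ will be fixed in terms of $n$ and $r$. On the Banach space $E=L^2_{x,t}\cap X_r\cap X_\infty$ we use the norm
\[
\|u\|_E=\max\bigl\{\alpha^{-1}\|u\|_{L^2_{x,t}},\ \delta^{-1}\|u\|_{X_r},\ \delta^{-1}\|u\|_{X_\infty}\bigr\}.
\]
With the force~\eqref{eq:choice}, equation~\eqref{eq:mild} reads
\begin{equation}\label{eq:fix}
u=h+B(u,u),\qquad B(u,v)=\Phi\bigl(\langle u\otimes v\rangle\chi-u\otimes v\bigr).
\end{equation}

Let $u,v$ be in the closed unit ball of $E$ and put $g=\langle u\otimes v\rangle\chi$. H\"older's inequality and~\eqref{eq:small1} give
\begin{equation}\label{eq:stress}
\|u\otimes v\|_{L^1_{x,t}}\le\alpha^2,\qquad
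\|u\otimes v\|_{Y_r}\le\delta^2,\qquad
|g|\le\alpha^2|\chi|,\qquad
\|g\|_{Y_r}\le\delta^2 .
\end{equation}
By items i) and ii) of Lemma~\ref{lem:Phi},
\[
\|B(u,v)\|_{X_r}+\|B(u,v)\|_{X_\infty}\lesssim\delta^2,
\qquad
\|\Phi(u\otimes v)\|_{L^2_{x,t}}\lesssim\alpha\delta .
\]
Moreover $\|\Phi(g)\|_{L^2_{x,t}}\lesssim\alpha\delta$. This follows from item iii) under the first alternative of~\eqref{eq:small2}, and from item ii) under the second. Altogether, $\|B(u,v)\|_E\lesssim\delta$.

By~\eqref{eq:heat} and~\eqref{eq:small1} we also have $\|h\|_E\le\max\{1/\sqrt2,\,C\delta\}$. Since $B$ is bilinear, we can fix $\delta=\delta(n,r)$ so small that
\[
\|h\|_E\le\tfrac34,\qquad
\|B(u,v)\|_E\le\tfrac14\|u\|_E\|v\|_E\quad(u,v\in E),\qquad
2\delta^2\le\eta_1 .
\]
The map $u\mapsto h+B(u,u)$ then sends the closed unit ball of $E$ into itself, with Lipschitz constant at most $\frac12$. Let $u$ be its fixed point, and define
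\[
\sigma=\alpha^{-2}\langle u\otimes u\rangle,\qquad f=\sigma\alpha^2\chi .
\]
The matrix $\sigma$ is real and symmetric, and $|\sigma_{k\ell}|\le\alpha^{-2}\|u\|_{L^2_{x,t}}^2\le1$. By~\eqref{eq:fix}, $u\in X_r\cap L^2_{x,t}$ solves (NS) with this $f$.

The function $W=f-u\otimes u$ is integrable, and $\langle W\rangle=0$ because $\langle\chi\rangle=1$. By~\eqref{eq:stress}, $\|W\|_{Y_r}\le2\delta^2\le\eta_1$. So Proposition~\ref{prop:decay} gives~\eqref{eq:decay}.

Finally, the case $q=2$ of~\eqref{eq:decay} says that $\|u(t)-h(t)\|_2=o(t^{-(n+2)/4})$. Hence $u$ is rapidly dissipative if and only if $\|h(t)\|_2^2=o(t^{-(n+2)/2})$. By Lemma~\ref{lem:besov}, this is equivalent to $a\in\dot B^{-(n+2)/2}_{2,c_0}(\R^n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By scaling, we have $\|\chi\|_{L^1_{x,t}}=\|\phi\|_1\|\psi\|_1$ and
\[
\|\chi\|_{Y_r}\le\|\phi\|_\infty\|\psi\|_\infty\,R^{n(1-\frac1r)}(R')^{\frac n{2r}}.
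\]
The assumption therefore implies~\eqref{eq:small1} and the second alternative in~\eqref{eq:small2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin, R. Danchin,
\emph{Fourier analysis and nonlinear partial differential equations},
Grundlehren Math. Wiss. \textbf{343}, Springer, Heidelberg, 2011.

\bibitem{Bra}
L. Brandolese,
\emph{Space-time decay of Navier--Stokes flows invariant under rotations},
Math. Ann. \textbf{329} (2004), 685--706.

\bibitem{BO21}
L. Brandolese, T. Okabe,
\emph{Annihilation of slowly-decaying terms of Navier--Stokes flows by external forcing},
Nonlinearity \textbf{34} (2021), 1733--1757.

\bibitem{BO25}
L. Brandolese, T. Okabe,
\emph{Forced rapidly dissipative Navier--Stokes flows},
arXiv:2502.12733 (2025).

\bibitem{BP}
L. Brandolese, M. Pageard,
\emph{Solutions of the Navier--Stokes equations with forced rapid space-time decay},
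arXiv:2605.09744 (2026).

\bibitem{Car}
A. Carpio,
\emph{Large-time behavior in incompressible Navier--Stokes equations},
SIAM J. Math. Anal. \textbf{27} (1996), 449--475.

\bibitem{FM}
Y. Fujigaki, T. Miyakawa,
\emph{Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space},
SIAM J. Math. Anal. \textbf{33} (2001), 523--544.

\bibitem{Kat}
T. Kato,
\emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions},
Math. Z. \textbf{187} (1984), 471--480.

\bibitem{KT}
H. Koch, D. Tataru,
\emph{Well-posedness for the Navier--Stokes equations},
Adv. Math. \textbf{157} (2001), 22--35.

\bibitem{Lem}
P.-G. Lemari\'e-Rieusset,
\emph{Recent developments in the Navier--Stokes problem},
Chapman \& Hall/CRC Res. Notes Math. \textbf{431}, Boca Raton, 2002.

\bibitem{MS}
T. Miyakawa, M. E. Schonbek,
\emph{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$},
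Math. Bohem. \textbf{126} (2001), 443--455.

\bibitem{Ste}
E. M. Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, Princeton, 1970.

\bibitem{Wie}
M. Wiegner,
\emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$},
J. London Math. Soc. (2) \textbf{35} (1987), 303--313.

\end{thebibliography}
\end{document}
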